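\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\W}{\mathbb W}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathscr F}
\newcommand{\bW}{\mathbf W}
\newcommand{\m}{\mathfrak m}
\newcommand{\1}{\mathbf 1}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\allowdisplaybreaks

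\title[Optimal lag estimates for mean-field type SDEs]{The optimal long-time cost of a time lag for mean-field type SDEs under a one-sided condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare, uniformly in time, a McKean-Vlasov SDE with particle systems whose drift is perturbed and is evaluated with a time lag of size at most $\delta$. The drift is dissipative at long distance, and at short distance it only has a one-sided modulus $\phi$. The estimate of Bao and Hao measures the lag by a strong error, which is of order $\delta^{1/2}$ even for a linear drift. Under polynomial growth and moment bounds, and apart from an exponentially damped initial layer, we show that the cost of the lag in $L^1$-Wasserstein distance is at most of order
$\delta\big(1+\int_{\sqrt\delta}^1\phi(r)^2r^{-2}\,\d r\big)$.
This order is optimal for every concave $\phi$ in dimension $d\ge2$. No modulus of continuity of the drift is used. In particular, delay equations and truncated Euler schemes have long-time order one for all one-sided Lipschitz drifts in this class.

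\medskip
\noindent\textbf{Keywords:} Mean-field type SDE, uniform-in-time estimate, one-sided condition, weak error, null Lagrangian.

\smallskip
\noindent\textbf{MSC 2020:} 60H10, 60H35, 65C35.
\end{abstract}

\maketitle

\section{Introduction, main result and applications}

\subsection{Introduction}
This paper compares the McKean-Vlasov SDE on $\R^d$
\begin{equation}\label{MV}
\d X_t=b(X_t,\mu_t)\,\d t+\sigma\,\d W_t+\sigma_0(X_t)\,\d B_t,\qquad \mu_t:=\mathscr L_{X_t},
\end{equation}
with particle systems
\begin{equation}\label{PS}
\d X^{i,N}_t=\beta^i_t\,\d t+\sigma\,\d W^i_t+\sigma_0(X^{i,N}_t)\,\d B^i_t,\qquad 1\le i\le N.
\end{equation}
Here $\sigma\in\R$, $\sigma_0:\R^d\to\R^d\otimes\R^m$, the $W^i$ and $B^i$ are independent Brownian motions for a filtration $(\F_t)$, and the $\beta^i$ are progressively measurable. The model case is
\[
\beta^i_t=\tilde b\big(X^{i,N}_{\theta_t},\tilde\mu^N_{\bar\theta_t}\big),\qquad \tilde\mu^N_t:=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t},
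\]
where $\tilde b$ approximates $b$, and $\theta,\bar\theta$ are deterministic Borel maps such that, for some $\delta\in(0,1/4]$,
\begin{equation}\label{lags}
t-\delta\le\theta_t\le t,\qquad (t-\delta)^+\le\bar\theta_t\le t.
\end{equation}
The paths of the particles on $[-\delta,0]$ are $\F_0$-measurable, and the $X^{i,N}_0$ are i.i.d.\ with law $\nu_0$. We put $\nu^N_t:=\E\tilde\mu^N_t$. For an exchangeable system this is the law of each particle.

For a drift which is dissipative at long distance, and for weak interaction and weak multiplicative noise, the main theorem of Bao and Hao \cite{BH} states in the model case that
\begin{equation}\label{old}
\begin{split}
\W_1(\mu_t,\nu^N_t)\le C\Big(&\e^{-\lambda^*t}\W_1(\mu_0,\nu_0)+N^{-\frac12}\\
&+\int_0^t\e^{-\lambda^*(t-s)}\E\big|b(X^{i,N}_s,\tilde\mu^N_s)-\tilde b(X^{i,N}_{\theta_s},\tilde\mu^N_{\bar\theta_s})\big|\,\d s\Big),
\end{split}
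\end{equation}
where $\W_1$ is the $L^1$-Wasserstein distance and $N^{-1/2}$ is absent if there is no interaction. Our aim is to replace the contribution of the lag to the last term by an explicit and optimal quantity. We place this question in the literature from three sides.

\subsubsection{Estimates by coupling}
The bound \eqref{old} extends the uniform propagation of chaos of Durmus, Eberle, Guillin and Zimmer \cite{DEGZ}, which rests on reflection coupling \cite{Eberle}. Zhang and Song \cite{ZS} carried \eqref{old} over to systems with common noise, with the same last term. That term is a strong error. It gives $\delta^{1/2}$ for a Lipschitz drift and $\delta^{\alpha/2}$ for an $\alpha$-H\"older drift. Accordingly, the applications of \cite{BH} to delay equations and numerical schemes all have order $1/2$.

\subsubsection{Weak errors for irregular drifts}
Better orders are known for the Euler scheme of a single SDE on a bounded time interval. The weak order is one for smooth coefficients \cite{TT}. For bounded $\alpha$-H\"older drifts, the order $\alpha/2$ of \cite{MP} was raised to almost $(1+\alpha)/2$ by Holland \cite{Holland}. For additive stable noise, Jourdain and Menozzi \cite{JM} obtained order one as soon as $\alpha>1/2$, with a logarithmic correction at $\alpha=1/2$. For H\"older drifts, the threshold $1/2$ in \eqref{powers} below is therefore theirs. Bencheikh and Jourdain \cite{BJ} proved order $1/2$ for bounded measurable drifts and additive noise, and order one up to a logarithm under a condition on the divergence.

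\subsubsection{One-sided conditions}
The hypothesis of \cite{BH} is of another kind. It only bounds $\jb{x-y,b(x,\mu)-b(y,\mu)}$ from above, so it places no restriction on the modulus of continuity. For gradients of strongly convex potentials, a long-time bias of order one is obtained in \cite{PW26} when the gradient is Lipschitz, and up to logarithms in \cite{XZ} for Moreau-Yosida regularised potentials. We show that the one-sided bound alone determines the rate. Neither a gradient structure nor convexity is needed, and the result holds for every lag \eqref{lags}, uniformly in $N$.

\subsection{Main result}
Let $b(x,\mu)=b_1(x)+(b_0*\mu)(x)$. The first two assumptions below are those of \cite{BH}.
\begin{enumerate}
\item[$({\bf A}_1)$] The map $b_0$ is $K$-Lipschitz and $b_1$ is continuous. There are $\lambda>0$, $\ell_0\ge0$ and a continuous nondecreasing $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$ such that
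\[
\jb{x-y,b_1(x)-b_1(y)}\le|x-y|\phi(|x-y|)\1_{\{|x-y|\le\ell_0\}}-\lambda|x-y|^2\1_{\{|x-y|>\ell_0\}}.
\]
\item[$({\bf A}_2)$] $\sigma\ne0$ and $\|\sigma_0(x)-\sigma_0(y)\|_{\rm HS}^2\le L|x-y|^2$.
\item[$({\bf A}_3)$] $|b_1(x)|\le K_1(1+|x|)^l$ for some $K_1>0$ and $l\ge2$.
\end{enumerate}
We take a solution of \eqref{MV} with locally bounded first moment, and a solution of \eqref{PS}, as given. Define
\[
\Psi_\phi(\delta):=\delta\Big(1+\int_{\sqrt\delta}^1\frac{\phi(r)^2}{r^2}\,\d r\Big),\qquad
\mathcal E_s:=\frac1N\sum_{i=1}^N\E\big|\beta^i_s-b\big(X^{i,N}_{\theta_s},\tilde\mu^N_{\bar\theta_s}\big)\big|.
\]
In the model case $\mathcal E_s$ compares $b$ and $\tilde b$ at the \emph{same} arguments, so it vanishes when $\tilde b=b$.

\begin{theorem}\label{main}
Assume $({\bf A}_1)$--$({\bf A}_3)$ and $L<2\lambda$. There are an exponent $p=p(d,l)$ and constants $K^*,\lambda^*>0$, the last two depending only on $\lambda,L,\ell_0,\phi(\ell_0)$ and $\sigma$, with the following property. Suppose that $K\le K^*$ and that, for all $i$ and all times,
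\begin{equation}\label{mom}
\E|X_t|^p\le M,\qquad \E|X^{i,N}_t|^p\le M,\qquad \E|\beta^i_t|^p\le M.
\end{equation}
Then, for all lags satisfying \eqref{lags} and all $t\ge0$,
\begin{equation}\label{new}
\begin{split}
\W_1(\mu_t,\nu^N_t)\le C\Big(&\e^{-\lambda^*t}\Big(\W_1(\mu_0,\nu_0)+\delta\log\frac1\delta\Big)+N^{-\frac12}\1_{\{K>0\}}\\
&+\Psi_\phi(\delta)+\int_0^t\e^{-\lambda^*(t-s)}\mathcal E_s\,\d s\Big).
\end{split}
\end{equation}
The same bound, without the indicator, holds for $\E|\tilde\mu^N_t(f)-\mu_t(f)|$ whenever $f$ is $1$-Lipschitz. The constant $C$ depends only on $d,m,M,\phi(1\vee\ell_0),b_0(0),\sigma_0(0)$ and the constants in $({\bf A}_1)$--$({\bf A}_3)$.
\end{theorem}

For $\phi(r)=cr^\alpha$ with $\alpha\in(0,1]$, we have
\begin{equation}\label{powers}
\Psi_\phi(\delta)\asymp
\begin{cases}
\delta^{\frac12+\alpha},&\alpha<1/2,\\
\delta\log(1/\delta),&\alpha=1/2,\\
\delta,&\alpha>1/2.
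\end{cases}
\end{equation}
For every $\phi$ allowed in $({\bf A}_1)$ we have $\Psi_\phi(\delta)=o(\delta^{1/2})$. The function $\Psi_\phi$ cannot be improved.

\begin{theorem}\label{lower}
Let $d\ge2$, $\sigma=1$, $\sigma_0=0$ and $b_0=0$, and let $\phi\not\equiv0$ be as in $({\bf A}_1)$ and concave. There is $c>0$ with the following property. For each $\delta\in(0,1/4]$ there is a drift $b_1$, with $|b_1(x)+x|\le\phi(1)$ and satisfying $({\bf A}_1)$ with this $\phi$, $\lambda=1/2$ and $\ell_0=2\phi(1)$, such that
\[
\liminf_{n\to\infty}\W_1\big(\mu_{n\delta},\nu^1_{n\delta}\big)\ge c\,\Psi_\phi(\delta).
\]
Here $\nu^1_t$ is the law of the Euler scheme, given by $\tilde b=b$ and $\theta_t=\lfloor t/\delta\rfloor\delta$, and both processes start at $0$.
\end{theorem}

\begin{remark}
{\it Hypotheses.} The bound \eqref{old} needs neither $({\bf A}_3)$ nor the high moments \eqref{mom}. These conditions, and the restriction to deterministic lags \eqref{lags}, are the price of \eqref{new}. In particular, adaptive and implicit schemes are not treated here. We have not tried to make $p$ small.

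{\it Optimality.} Theorem \ref{lower} concerns the term of \eqref{new} in $\delta$ which survives as $t\to\infty$. We do not claim that the logarithm in the transient term is optimal, or that $\Psi_\phi$ is optimal for $d=1$. For $\E|\tilde\mu^N_t(f)-\mu_t(f)|$, the order $N^{-1/2}$ is attained by independent Ornstein-Uhlenbeck processes. For the marginal law, the better order $N^{-1}$ is known under other assumptions and without lag \cite{DT,LL}; we do not pursue it.

{\it Method.} We use the backward Kolmogorov equation, as in \cite{TT}. At each spatial scale the resulting error is quadratic in the oscillation of the drift. Under a one-sided condition these oscillations are too large to be summed at the rate $\Psi_\phi$. However, the quadratic term cancels to leading order for gradient fields (Lemma \ref{cancel}), and the one-sided condition forces the curl to be much more integrable than the full derivative (Lemma \ref{structure}). The starting point is an integral bound on $2\times2$ minors, of a kind known for monotone maps \cite{AA}. The interaction is handled by an enlargement of the filtration and by entropy chaining in the spirit of \cite{AAV}.
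\end{remark}

\subsection{Applications}
Define the truncated drift
\[
b_1^\delta(x):=\begin{cases}b_1(x),&|b_1(x)|\le\delta^{-1/4}(1+|x|),\\-\lambda x,&\text{otherwise}.\end{cases}
\]
If $b_1$ has linear growth, then $b^\delta_1=b_1$ for small $\delta$. Consider the model case with $\tilde b(x,\mu)=b^\delta_1(x)+(b_0*\mu)(x)$, $\bar\theta_t=\theta_t\vee0$, and either $\theta_t=t-\delta$ or $\theta_t=\lfloor t/\delta\rfloor\delta$. The first choice is a delay system. The second is a truncated Euler scheme for the drift, and it is fully discrete if $\sigma_0$ is constant.

\begin{theorem}\label{appl}
Assume $({\bf A}_1)$--$({\bf A}_3)$. There are $p'=p'(d,l)$ and $K^*,L^*,\delta^*,\lambda^*>0$ with the following property. Let $K\le K^*$, $L\le L^*$ and $\delta\le\delta^*$, and let $\E|X_0|^{p'}$ and $\E|X^{i,N}_s|^{p'}$, $s\in[-\delta,0]$, be at most $M_0$. Then, for both choices of $\theta$, with $C$ independent of $t,N$ and $\delta$,
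\[
\W_1(\mu_t,\nu^N_t)\le C\Big(\e^{-\lambda^*t}\Big(\W_1(\mu_0,\nu_0)+\delta\log\frac1\delta\Big)+N^{-\frac12}\1_{\{K>0\}}+\Psi_\phi(\delta)\Big).
\]
\end{theorem}

The delay equation and the numerical schemes of \cite{BH} have $\phi(r)=\lambda_0r$ and a $C^1$ drift $b_1$. For such $\phi$, Theorem \ref{appl} gives long-time order one, and it does so without differentiability. For instance, it applies to $b_1(x)=x-|x|^2x-T(x)$ for any continuous monotone map $T$ of polynomial growth.

Theorem \ref{main} is proved in Section \ref{sec2}, Theorem \ref{lower} in Section \ref{sec3}, and Theorem \ref{appl} in Section \ref{sec4}.

\section{Proof of Theorem \ref{main}}\label{sec2}

In this section $C$ is a constant as in Theorem \ref{main}, and $n$ is an exponent depending only on $d$ and $l$. Both may change from one occurrence to the next. We write $\Psi=\Psi_\phi(\delta)$ and $\jb x=1+|x|$, and $F\preceq F'$ means $|F(x)|\le C\jb x^nF'(x)$. A function $\Gamma\ge0$ is \emph{$h$-tempered} if $\Gamma(y)\le C\Gamma(x)(1+|x-y|/h)^n$. Balls are denoted by $\B(x,r)$. We put $F^r(x):=\E F(x+r\mathcal N)$, with $\mathcal N$ a standard Gaussian vector.

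Fix $\eta:=10^{-4}$ and $\gamma:=\frac12+\eta$, and assume $K\le\lambda':=(\lambda-L/2)/2$. Let
\[
\phi_1(r):=\phi(r\wedge1)+(r\wedge1),\qquad \omega(r):=C_*\sup_{\rho\ge r}(r/\rho)^\gamma\phi_1(\rho).
\]
For $C_*$ large, each of the continuous fields $V=b(\cdot,\mu_t)$ satisfies
\begin{equation}\label{class}
(x-y)\cdot(V(x)-V(y))\le|x-y|\,\omega(|x-y|),\qquad |V(x)|\le C\jb x^l.
\end{equation}
The function $\omega$ is nondecreasing and $\omega(r)/r^\gamma$ is nonincreasing. Moreover $\omega(r)^2\le Cr^{2\gamma}\int_r^\infty\phi_1(\rho)^2\rho^{-1-2\gamma}\d\rho$. Since $2\gamma>1$, Fubini's theorem and monotonicity give
\begin{equation}\label{hardy}
\delta\int_{\sqrt\delta}^\infty\frac{\omega(r)^2}{r^2}\,\d r\le C\Psi,\qquad
\delta\Big(\frac{\omega(r)^2}r+\frac{\omega(r)}{\sqrt r}\Big)\le C\Psi\quad\text{for }r\ge\sqrt\delta.
\end{equation}

Finally, let $\Sigma:=(\sigma I,\sigma_0)$, $\bW:=(W,B)$, $a:=\Sigma\Sigma^\top\ge\sigma^2I$ and $A:=\frac12a:\nabla^2$. Let $Q_w$ be the semigroup of the driftless equation $\d\xi=\Sigma(\xi)\,\d\bW$. When a point $z$ is fixed, $\bar A$ and $\bar Q_w$ denote the same objects for the constant matrix $a(z)$.

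\subsection{Vector fields with a one-sided modulus}
Let $V$ be continuous and satisfy \eqref{class}. Put $(\curl V)_{ij}:=\partial_iV_j-\partial_jV_i$ and
\[
o_r(x):=\sup_{y\in\R^d}\frac{|V(y)-V(x)|}{(1+|x-y|/r)^l},\qquad 0<r\le1.
\]
This quantity is nondecreasing in $r$ and $r$-tempered in $x$. It satisfies $o_r\preceq1$ and $|V-V^r|+r|\nabla V^r|\le Co_r$.

\begin{lemma}\label{structure}
Let $z\in\R^d$ and $0<r\le R\le1$, and let $\m$ be the probability density proportional to $(1+|x-z|/R)^{-d-6l}$. For $\gamma'\in[\gamma,1)$ put $\Phi(r):=\omega(r)+(r/R)^{\gamma'}o_R(z)$. Then
\begin{equation}\label{S1}
\|o_r\|_{L^q(\m)}\le C\Phi(r)\qquad\text{for }1\le q<1/\gamma',
\end{equation}
where $C$ also depends on $q$ and $\gamma'$. If $\gamma'=11/20$, then
\begin{equation}\label{S2}
\|\curl V^r\|_{L^{9/4}(\m)}\le C\Phi(r)/r.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that, for all $x$ and all $r\le\rho\le1$,
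\begin{equation}\label{base}
\fint_{\B(x,\rho)}o_r+r\Big(\fint_{\B(x,\rho)}|\curl V^r|^2\Big)^{1/2}\le Crk,\qquad k:=\frac{\omega(r)}r+\frac{o_\rho(x)}\rho.
\end{equation}
For a unit vector $e$ let $\mathcal N':=\mathcal N-2(\mathcal N\cdot e)e$. Gaussian integration by parts and \eqref{class} give
\[
e\cdot\partial_eV^r(y)=\frac1{4r}\E\big[(\mathcal N-\mathcal N')\cdot\big(V(y+r\mathcal N)-V(y+r\mathcal N')\big)\big]\le C_1\frac{\omega(r)}r.
\]
Hence the Jacobian of $U(y):=C_1r^{-1}\omega(r)(y-x)-V^r(y)+V(x)$ has a positive semidefinite symmetric part. The Hilbert-Schmidt norm of that part is at most $\dv U$. Summing over repeated indices, we obtain
\[
\tfrac14|\curl V^r|^2\le(\dv U)^2-\partial_iU_j\,\partial_jU_i=2\dv(U\dv U)-\partial_i\partial_j(U_iU_j).
\]
On $\B(x,6\rho)$ we have $|U|\le C\rho k$. Testing $\dv U\ge0$ against a cutoff gives $\fint_{\B(x,5\rho)}\dv U\le Ck$. Testing the last display against another cutoff then gives
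\begin{equation}\label{L1L2}
\fint_{\B(x,4\rho)}|\curl V^r|^2\le Ck^2,\qquad\text{and hence}\qquad\fint_{\B(x,4\rho)}|\nabla V^r|\le Ck.
\end{equation}

Next apply \eqref{class} to the points $y$ and $y'+r\mathcal N$ and take expectations. For $|y-y'|\le2r$ this yields
\[
(y-y')\cdot(V(y)-V^r(y'))+r^2\dv V^r(y')\le Cr\omega(r).
\]
Let $|y-x'|\le r$, let $c$ be the mean of $V^r$ over $\B(x',3r)$, and let $e$ be the direction of $V(y)-c$. Average the last inequality over $y'\in\B(y-re,r)$ and use Poincar\'e's inequality. This bounds $|V(y)-c|$, and we get
\[
\osc_r(x'):=\sup_{|y-x'|\le r}|V(y)-V(x')|\le C\omega(r)+Cr\fint_{\B(x',3r)}|\nabla V^r|.
\]
By \eqref{L1L2}, $\fint_{\B(x,\rho)}\osc_r\le Crk$. Now
\[
o_r\le C\sum_{j\ge0:\,2^jr\le\rho}2^{-jl}\osc_{2^jr}+C(r/\rho)^lo_\rho.
\]
Since $l\ge2$ and $\omega(2^jr)\le2^j\omega(r)$, \eqref{base} follows.

\emph{Step 2.} Put $F_r:=1+o_r/\Phi(r)$ and $G_r:=r|\curl V^r|/\Phi(r)\le CF_r$. Temperedness gives
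\begin{equation}\label{crude}
F_r(x)\le C(R/r)^{\gamma'}(1+|x-z|/R)^l.
\end{equation}
Let $r=\vartheta\rho$ with $\vartheta\le1$ and $\rho\le R$. Then $\Phi(\rho)\le\vartheta^{-\gamma'}\Phi(r)$, so temperedness and \eqref{base} give
\begin{equation}\label{rec}
\sup_{\B(x,\rho)}F_r\le C\vartheta^{-\gamma'}F_\rho(x),\qquad
\fint_{\B(x,\rho)}F_r+\Big(\fint_{\B(x,\rho)}G_r^2\Big)^{1/2}\le C\big(1+\vartheta^{1-\gamma'}F_\rho(x)\big).
\end{equation}
Also, for $f\ge0$,
\begin{equation}\label{avg}
\m(f)\le C\int\Big(\fint_{\B(x,\rho)}f\Big)\m(x)\,\d x.
\end{equation}
Write $F_r^q=F_r^{q-1}F_r$ and use \eqref{rec}, \eqref{avg} and Young's inequality. We get $\m(F_r^q)\le C_\vartheta+C\vartheta^{1-q\gamma'}\m(F_\rho^q)$, with $C$ independent of $\vartheta$. Fix $\vartheta$ so that $C\vartheta^{1-q\gamma'}\le1/2$. By \eqref{crude}, $\m(F_r^q)$ is bounded for $r\in[\vartheta R,R]$. By induction it is bounded for all $r\le R$. This is \eqref{S1}.

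\emph{Step 3.} Let $\gamma'=11/20$ and $\tau\ge1$. By Step 2, $\m(F_\rho^{9/5})\le C$ for all $\rho\le R$. Suppose first that $\rho:=\tau r\le R$. By \eqref{rec}, the set $\{G_r>\tau\}$ misses $\B(x,\rho)$ unless $F_\rho(x)\ge\tau^{9/20}/C$. We use \eqref{avg}, together with Chebyshev's inequality on the balls where $F_\rho(x)\le\tau^2$:
\begin{align*}
\m(G_r>\tau)&\le C\m(F_\rho>\tau^2)+C\tau^{-2}\m\big(F_\rho\ge\tau^{9/20}/C\big)+C\tau^{-2-\frac9{10}}\m\big(F_\rho^2\1_{\{F_\rho\le\tau^2\}}\big)\\
&\le C\big(\tau^{-3.6}+\tau^{-2.81}+\tau^{-2.5}\big).
\end{align*}
If $\tau r>R$, then \eqref{crude} gives $\m(G_r>\tau)\le C\tau^{-2.7}$. Since $9/4<2.5$, \eqref{S2} follows.
\end{proof}

\begin{lemma}\label{cancel}
In the setting of Lemma \ref{structure} with $\gamma'=11/20$, let $\chi$ be the Gaussian density with mean $z$ and covariance $R^2a(z)/8$. Then, for each $j$,
\[
\Big|\int\chi\,(V-V^R)\cdot\nabla\bar A\bar Q_{r^2}V_j\,\d x\Big|\le C\jb z^nr^{-3}\Phi(r)^2.
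\]
\end{lemma}

\begin{proof}
In this proof $\lesssim$ hides a factor $C\jb z^n$. Let $\hat V:=\bar Q_{r^2/2}V$, so that $|\nabla^k\hat V|\lesssim r^{-k}o_r$ for $k=1,2,3$. The functions $\chi$ and $R|\nabla\chi|$, multiplied by any fixed power of $1+|x-z|/R$, are $\lesssim\m$. The functions $o_r$, $|V-V^R|$, $|\hat V-V^R|$ and $R|\nabla V^R|$ are $\lesssim o_R(z)(1+|x-z|/R)^l$. We call a term negligible if it is
\[
\lesssim r^{-3}\,\frac rR\,o_R(z)\,\m(o_r).
\]
By \eqref{S1}, such a term is $\lesssim r^{-3}\Phi(r)^2$.

The integral in the lemma equals $\int\bar Q_{r^2/2}[\chi(V-V^R)]\cdot\nabla\bar A\hat V_j$, and
\[
\big|\bar Q_{r^2/2}[\chi(V-V^R)]-\chi(\hat V-V^R)\big|\lesssim\frac rR\,o_R(z)\,\m.
\]
So, up to a negligible term, it equals $\int\chi(\hat V-V^R)\cdot\nabla\bar A\hat V_j$. Integrate by parts one derivative of $\bar A$. The terms in which it falls on $\chi$ or on $V^R$ are negligible. There remains $-\frac12\int\chi\,a_{kk'}(z)\,\partial_k\hat V_i\,\partial_{k'}\partial_i\hat V_j$, and
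\[
a_{kk'}(z)\,\partial_k\hat V_i\,\partial_{k'}\partial_i\hat V_j
=\tfrac12\partial_j\big(a_{kk'}(z)\,\partial_k\hat V_i\,\partial_{k'}\hat V_i\big)+a_{kk'}(z)\,\partial_k\hat V_i\,\partial_{k'}(\curl\hat V)_{ij}.
\]
The first summand contributes $\lesssim\int|\nabla\chi||\nabla\hat V|^2$, which is negligible.

For the second summand let $r':=(1\wedge|\sigma|)r/2$. Then $\hat V$ is the convolution of $V^{r'}$ with a Gaussian density whose covariance lies between $\sigma^2r^2I/4$ and $r^2a(z)/2$. Minkowski's inequality and \eqref{S2} give $\|\nabla\curl\hat V\|_{L^{9/4}(\m)}\lesssim r^{-2}\Phi(r)$. By \eqref{S1}, $\|\nabla\hat V\|_{L^{9/5}(\m)}\lesssim r^{-1}\Phi(r)$. H\"older's inequality completes the proof.
\end{proof}

\subsection{Local estimates for It\^o processes}

\begin{lemma}\label{schauder}
Let $F$ be continuous with polynomial growth, $w=h^2\in(0,1]$ and $0\le j,k\le2$. Then
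\[
|\partial_w^j\nabla^kQ_wF(x)|\le C\jb x^nh^{-2j-k}\sup\big\{|Q_{w'}F(x')|:\ w/2\le w'\le w,\ |x'-x|\le h\big\}.
\]
If $|F(y)|\le c(1+|y-x|/h)^n$ for all $y$, then the supremum is at most $Cc\jb x^n$. When $j+k\ge1$, one may replace $F$ by $F-F(x)$.
\end{lemma}

\begin{proof}
The function $Q_wF$ is a classical solution of $\partial_wQ_wF=AQ_wF$. Put $h':=c_0h\jb x^{-2}$ and consider $Q_{w+h'^2s}F(x+h'a(x)^{1/2}y)$ for $-1<s\le0$ and $|y|<1$. For $c_0$ small, it solves an equation of the same type whose coefficient matrix is time independent, is $\frac12$-Lipschitz and equals $I$ at $0$. The interior Schauder estimate \cite[Chapter 3]{Friedman} bounds the first two space derivatives and the time derivative of such a solution, on a smaller cylinder, by a constant times its supremum. Time derivatives solve the same equation, so the estimate can be iterated. This proves the first assertion. The second follows from the moment bounds for the driftless equation, and the third from $Q_w1=1$.
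\end{proof}

Let $0<S\le1$. A process on $[0,S]$ is called \emph{admissible} if
\[
\d X_v=\beta_v\,\d v+\Sigma(X_v)\,\d\bW_v,\qquad \|X_0\|_{L^{p_0}}+\sup_{v\le S}\|\beta_v\|_{L^{p_0}}\le C,
\]
for a large exponent $p_0=p_0(d,l)$. In this subsection and the next, $X$ is admissible.

The letter $Y$ denotes a nonnegative random variable, changing from line to line, such that $\|Y\|_{L^n}\le C$ for an exponent $n$ as large as the argument requires. Products, averages and conditional expectations of such variables are of the same kind. H\"older's inequality is applied a bounded number of times, and this fixes $p_0$ and then $p$. The constants depend polynomially on the moments of $X_0$. So the results apply to the driftless process started at $x$, with an extra factor $\jb x^n$.

By the Burkholder-Davis-Gundy inequality, $\sup_v|X_v|\le Y$. Moreover, for $v_0=v-h^2\ge0$ and $\F_{v_0}$-measurable $z$,
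\begin{equation}\label{incr}
\sup_{v_0\le v'\le v}|X_{v'}-X_{v_0}|\le Yh,\qquad
|X_v-X_{v_0}-\Sigma(z)(\bW_v-\bW_{v_0})|\le Yh\big(h+|X_{v_0}-z|\big).
\end{equation}
In the next two lemmas $v_0=v-h^2\ge0$, and the test functions may be $\F_{v_0}$-measurable.

\begin{lemma}\label{ibp}
Let $G\in C^1$ have a gradient of polynomial growth, and put
\[
\Delta:=\big|\E[\nabla G(X_v)\,|\,\F_{v_0}]-\nabla Q_{h^2}G(X_{v_0})\big|.
\]
Then
\begin{equation}\label{comm}
\Delta\le C\int_0^{h^2}\E\big[(|\beta_{v-w}|+\jb{X_{v-w}})\,|\nabla^2Q_wG(X_{v-w})|\,\big|\,\F_{v_0}\big]\,\d w.
\end{equation}
If $|G|+\rho|\nabla G|\le\Gamma$ for some $\rho>0$ and some $h$-tempered $\Gamma$, then
\begin{equation}\label{dens}
\Delta\le Y\log(\e+h/\rho)\,\Gamma(X_{v_0}),\qquad \nabla Q_{h^2}G\preceq\Gamma/h.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_\varepsilon$ be the difference quotient of step $\varepsilon$ in a direction $e$. Then
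\[
(A-\partial_w)D_\varepsilon Q_wG=-\tfrac12D_\varepsilon a:\nabla^2Q_wG(\cdot+\varepsilon e).
\]
Apply It\^o's formula to $s\mapsto D_\varepsilon Q_{v-s}G(X_s)$ and let $\varepsilon\to0$. By Lemma \ref{schauder}, $|\nabla^2Q_wG|$ is bounded by $w^{-1/2}$ times a polynomial, so dominated convergence gives \eqref{comm}. Under the additional hypothesis, Lemma \ref{schauder} gives the second bound in \eqref{dens}. It also gives $\nabla^2Q_wG\preceq w^{-1}\min(1,\sqrt w/\rho)\,\Gamma$ for $w\le h^2$. Integrating in $w$ and using \eqref{incr}, we obtain the first bound.
\end{proof}

The next lemma combines smoothing with a one-step Gaussian approximation, as in \cite{FP}.

\begin{lemma}\label{gauss}
Let $h\le R\le1$, let $z$ be $\F_{v_0}$-measurable, and put $\Gamma(x):=\jb z(1+|x-z|/R)$. If $F$ is continuous and $|F|\le\Gamma^n$, then
\begin{align}
\big|\E[F(X_v)\,|\,\F_{v_0}]-\bar Q_{h^2}F(X_{v_0})\big|&\le YR^{1/2}\,\Gamma(X_{v_0})^n,\label{G1}\\
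\big|\nabla AQ_{h^2}F-\nabla\bar A\bar Q_{h^2}F\big|&\le Ch^{-3}R^{1/6}\,\Gamma^n.\label{G2}
\end{align}
\end{lemma}

\begin{proof}
We omit the factors $Y\Gamma^n$. Let $\rho:=hR^{1/2}$. We have $F^\rho-F=\int_0^\rho\dv(s\nabla F^s)\,\d s$, and \eqref{dens} applies to the components of $s\nabla F^s$ at scale $s$. Hence the conditional expectation of $(F^\rho-F)(X_v)$ is bounded by
\[
\int_0^\rho\big(h^{-1}+\log(\e+h/s)\big)\,\d s\le CR^{1/2}.
\]
By Gaussian integration by parts, $\bar Q_{h^2}(F^\rho-F)$ has the same bound. For $F^\rho$ in place of $F$, \eqref{incr} bounds the left side of \eqref{G1} by $hR/\rho=R^{1/2}$. This proves \eqref{G1}.

For the driftless process, \eqref{G1} bounds $(Q_w-\bar Q_w)F$ by $R^{1/2}$ for all $w\le h^2$. Approximate $\partial_w\partial_k(Q_w-\bar Q_w)F$ at $w=h^2$ by the mixed difference quotient with steps $-\vartheta h^2/2$ and $\vartheta h$. The quotient is bounded by $h^{-3}\vartheta^{-2}R^{1/2}$. By Lemma \ref{schauder}, the approximation error is bounded by $h^{-3}\vartheta$. The choice $\vartheta=R^{1/6}$ gives \eqref{G2}.
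\end{proof}

For $0<r\le\sqrt S$ put
\[
\psi(r):=\omega(r)+(r/\sqrt S)^\gamma,\qquad O_r:=o_r+(r/\sqrt S)^{3/4}.
\]
The function $\psi(r)/r^\gamma$ is nonincreasing.

\begin{lemma}\label{osc}
For $S/16\le v\le S$ and $0<r\le\sqrt S$,
\[
\E\big[YO_r(X_v)\big]\le C\psi(r),\qquad \E\big[YO_r(X_v)^2\big]\le C(r/\sqrt S)^{-6\eta}\psi(r)^2.
\]
\end{lemma}

\begin{proof}
Let $R:=(r\sqrt S)^{1/2}$, $v_0:=v-R^2/256$, $z:=X_{v_0}$ and $\tilde X:=z+\Sigma(z)(\bW_v-\bW_{v_0})$. By \eqref{incr}, $|X_v-\tilde X|\le YR^2\le Yr$, so $o_r(X_v)\le Yo_r(\tilde X)$. The conditional density of $\tilde X$ is at most $C\jb z^n\m$. Apply \eqref{S1} with $\gamma'=\frac12+2\eta$, noting that $(2-8\eta)\gamma'<1$. By H\"older's inequality, for $1\le q<q'\le2-8\eta$,
\[
\|o_r(X_v)\|_{L^q}\le C\omega(r)+C(r/R)^{\gamma'}\|o_R(X_{v_0})\|_{L^{q'}}.
\]
Iterate this $14$ times, with exponents increasing from $2-9\eta$ to $2-8\eta$. The scales are $r_j=\sqrt S(r/\sqrt S)^{2^{-j}}$, and the total time used is less than $S/16$. We have $(r/r_j)^{\gamma'}\omega(r_j)\le\omega(r)$, $\gamma'(1-2^{-14})\ge\gamma$ and $o_{r_{14}}\preceq1$. Hence $\|O_r(X_v)\|_{L^{2-9\eta}}\le C\psi(r)$, which gives the first claim. Since $O_r(X_v)\le Y$, it also gives $\E[YO_r(X_v)^2]\le C\psi(r)^{2-10\eta}$. The second claim follows from $\psi(r)\ge(r/\sqrt S)^\gamma$.
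\end{proof}

\subsection{The lag estimate}
From now on $\delta\le S/4$. A function $H$ is \emph{controlled with constant $\Theta\ge1$} if $H=V\cdot g+g_0$, where $|g|+|g_0|\preceq1$ and
\[
|g(x)-g(y)|+|g_0(x)-g_0(y)|\le C\Theta\,\jb x^n\jb y^n\big(|x-y|/\sqrt S\big)^{3/4}.
\]
For such $H$, Lemma \ref{schauder} gives
\begin{equation}\label{QH}
\partial_w^j\nabla^kQ_wH\preceq r^{-2j-k}\min(1,\Theta O_r),\qquad w=r^2\le S,\quad j+k\ge1.
\end{equation}
In this subsection $H$, and later $u$, may depend on a countably valued $\F_0$-measurable random variable, provided that their bounds are deterministic.

\begin{lemma}\label{key}
Let $H$ be controlled with constant $\Theta$. Let $S/2\le v\le S$, $v-\delta\le v'\le v$ and $0<w\le S/2$. Then
\[
\big|\E\big[V(X_{v'})\cdot\nabla AQ_wH(X_v)\big]\big|\le C\Theta\,k(w),\qquad k(w):=w^{-7/4}(w+\delta)^{1/4}\psi\big(\sqrt{w+\delta}\big)^2.
\]
\end{lemma}

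\begin{proof}
By linearity we may take $\Theta=1$. Put
\[
r:=\sqrt w,\quad\bar r:=\sqrt{w+\delta},\quad\varrho:=\bar r/\sqrt S,\quad R:=\bar r\varrho^{-1/20}=\sqrt S\varrho^{19/20},
\]
and let $v_0:=v'-R^2/8\ge S/8$, $z:=X_{v_0}$ and $o:=o_R(z)$. Then $|X_v-z|+|X_{v'}-z|\le YR$. Lemma \ref{osc} gives
\begin{equation}\label{oR}
\E[Yo]\le C\varrho^{-\gamma/20}\psi(\bar r),\qquad\E[Yo^2]\le C\varrho^{-6\eta-\gamma/10}\psi(\bar r)^2.
\end{equation}
Since $6\eta+\gamma/10<0.055$ and $\varrho^\gamma\le\psi(\bar r)$, it follows that
\begin{equation}\label{absorb}
\E\big[Y(\varrho^{0.055}o^2+\varrho^{0.7}o)\big]\le C\psi(\bar r)^2.
\end{equation}
Let $G:=wAQ_wH$. By \eqref{QH}, $|G|+r|\nabla G|\preceq O_r$. Write $V(X_{v'})\cdot\nabla G(X_v)=J_1+J_2+J_3$, where
\begin{gather*}
J_1:=\big(V^R(X_{v'})-V^R(X_v)\big)\cdot\nabla G(X_v)-(G\dv V^R)(X_v),\\
J_2:=\dv(GV^R)(X_v),\qquad J_3:=(V-V^R)(X_{v'})\cdot\nabla G(X_v).
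\end{gather*}
We must show that $|\E J_i|\le C(\bar r/r)^{1/2}r^{-1}\psi(\bar r)^2$ for $i=1,2,3$.

\emph{The term $J_1$.} We have $|J_1|\le Yr^{-1}(\bar r/R)\,o\,O_{\bar r}(X_v)$. By the Cauchy-Schwarz inequality, \eqref{oR} and Lemma \ref{osc},
\[
\E|J_1|\le Cr^{-1}\varrho^{(1-\gamma)/20-6\eta}\psi(\bar r)^2\le Cr^{-1}\psi(\bar r)^2.
\]

\emph{The term $J_2$.} Let $\varrho_1:=r/\sqrt S$, $R_1:=\sqrt{S\varrho_1}$ and $h^2:=R_1^2/8$. The field $G_1:=GV^R$ satisfies $|G_1|+r|\nabla G_1|\preceq O_r\le O_{R_1}$. Put $G_2:=Q_{h^2}G_1$. By \eqref{dens} and Lemma \ref{osc},
\[
\big|\E J_2-\E\dv G_2(X_{v-h^2})\big|\le C\log(\e/\varrho_1)\psi(R_1).
\]
Now apply Lemma \ref{osc} to the driftless process, with $R_1^2$ in place of $S$, and then Lemma \ref{schauder}. This gives
\[
|G_2|+h|\nabla G_2|\preceq\omega(r)+(r/R_1)^\gamma\le\psi(R_1).
\]
We use \eqref{dens} once more, for $G_2$ and over a time interval of length $S/8$. Altogether,
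\[
|\E J_2|\le CS^{-1/2}\log(\e/\varrho_1)\psi(R_1)\le Cr^{-1}\varrho_1^{1-\gamma/2}\log(\e/\varrho_1)\psi(r)\le Cr^{-1}\psi(r)^2,
\]
because $1-\gamma/2>\gamma$.

\emph{The term $J_3$.} Its first factor is bounded by $Yo$. We make four successive replacements.
\begin{enumerate}
\item[(a)] Replace $H$ by $H^z:=g(z)\cdot V$. With $\Gamma$ as in Lemma \ref{gauss}, we have $|H-H^z-g_0(z)|\le C(R/\sqrt S)^{3/4}\Gamma^n$. By Lemma \ref{schauder}, the error is at most $Yr^{-1}\varrho^{0.7}o$.
\item[(b)] Replace $AQ_w$ by $\bar A\bar Q_w$. Since $|H^z-H^z(z)|\le Co\,\Gamma^n$, \eqref{G2} bounds the error by $Yr^{-1}R^{1/6}o^2$.
\item[(c)] Replace $X_v$ by $X_{v'}+\Sigma(z)(\bW_v-\bW_{v'})$. By \eqref{incr}, the displacement is at most $Y\sqrt\delta R$. So the error is at most $Yr^{-1}o^2\min(1,\sqrt\delta R/r)\le Yr^{-1}(\bar r/r)^{1/2}R^{1/2}o^2$.
\item[(d)] Integrating out the Brownian increment now leaves $F(X_{v'})$, where
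\[
F:=w\,(V-V^R)\cdot\nabla\bar A\bar Q_{r_1^2}H^z,\qquad r_1^2:=w+v-v'\in[r^2,\bar r^2].
\]
We have $|F|\le Cr^{-1}o^2\Gamma^n$. Replace $\E[F(X_{v'})|\F_{v_0}]$ by $\bar Q_{R^2/8}F(z)$. By \eqref{G1}, the error is at most $Yr^{-1}R^{1/2}o^2$.
\end{enumerate}
By Lemma \ref{cancel} at scale $r_1$,
\[
|\bar Q_{R^2/8}F(z)|\le Ywr_1^{-3}\big(\omega(\bar r)+(\bar r/R)^{11/20}o\big)^2\le Yr^{-1}\big(\omega(\bar r)^2+\varrho^{0.055}o^2\big).
\]
Since $R^{1/6}\le\varrho^{0.055}$, \eqref{absorb} bounds the expectations of this term and of the four errors as required.
\end{proof}

By \eqref{hardy} and $2\gamma>1$,
\begin{gather}
\sqrt\delta\,\psi(\sqrt\delta)^2+\int_0^{S/2}(w\wedge\delta)k(w)\,\d w\le C\big(\Psi+\delta S^{-1/2}\big)\le C\Psi S^{-1/2},\label{kint}\\
\delta\,\psi(\sqrt w)/w\le Cw^{-3/4}\big(\Psi+\delta S^{-1/4}\big)\qquad\text{for }\delta\le w\le S.\label{jint}
\end{gather}

Now let $V_v(x)$ be jointly continuous and satisfy \eqref{class} for every $v$, and suppose that all differences $V_v-V_{v'}$ are $C$-Lipschitz. Then the notion of a controlled function does not depend on which $V_v$ is used. Let $\theta_v\in[v-\delta,v]$ be deterministic, and put
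\[
\epsilon_v:=\beta_v-V_v(X_{\theta_v}),\qquad\kappa(w):=\frac{\sqrt\delta\,\1_{\{w\le1\}}}{(w+\delta)^{3/2}},\qquad\mathcal R:=\int_0^{S/2}\kappa(w)\,\E|\epsilon_{S-w}|\,\d w.
\]
Note that $\int_0^\infty\kappa\le2$.

\begin{lemma}\label{lag}
{\rm(i)} If $H$ is controlled with constant $\Theta$ and $S-\delta\le S'\le S$, then
\[
|\E H(X_S)-\E H(X_{S'})|\le C\big(\Theta\Psi S^{-1/2}+\delta/S\big)+\mathcal R.
\]
{\rm(ii)} Let $0<T\le S/4$, and let $u\in C^{1,2}([S,S+2T]\times\R^d)$ satisfy $\partial_vu+Au+V_v\cdot\nabla u=0$ and $|\nabla u|\le1$. Then
\[
\big|\E\big[\nabla u_S(X_S)\cdot\big(V_S(X_S)-V_S(X_{\theta_S})\big)\big]\big|\le CT^{-3/4}\big(\Psi+\delta S^{-1/4}\big)+\mathcal R.
\]
\end{lemma}

\begin{proof}
(i) Put $N_v:=Q_{S-v}H-\1_{\{v<S'\}}Q_{S'-v}H$. By It\^o's formula,
\[
\E H(X_S)-\E H(X_{S'})=\E N_{S/2}(X_{S/2})+\int_{S/2}^S\E\big[(V_v(X_{\theta_v})+\epsilon_v)\cdot\nabla N_v(X_v)\big]\,\d v.
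\]
By \eqref{QH}, the first term is bounded by $C\delta/S$. We have
\[
N_v=\int_{S'-v}^{S-v}AQ_wH\,\d w\quad(v<S'),\qquad N_v=Q_{S/2}H-\int_{S-v}^{S/2}AQ_wH\,\d w\quad(v\ge S').
\]
A given $w$ occurs here for a set of times $v$ of measure at most $2(w\wedge\delta)$. Also $\nabla Q_{S/2}H\preceq S^{-1/2}$. By Lemma \ref{key} and \eqref{kint}, the contribution of $V_v(X_{\theta_v})$ is therefore at most $C\Theta\Psi S^{-1/2}$.

For the contribution of $\epsilon_v$, note that $|\epsilon_v|\le Y$. Consider first $v\in[S'-\delta^{3/2},S']\cup[S-\delta^{3/2},S]$. By \eqref{QH} and Lemma \ref{osc}, these times contribute at most
\[
C\Theta\delta^{3/4}\psi(\sqrt\delta)\le C\Theta\big(\delta+\sqrt\delta\,\psi(\sqrt\delta)^2\big)\le C\Theta\Psi S^{-1/2}.
\]
For the other times, \eqref{QH} gives $\nabla N_v\preceq\delta^{-3/4}$ if $S-v\le2\delta$, and $\nabla N_v\preceq\delta(S-v)^{-3/2}$ otherwise. In both cases
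\[
|\nabla N_v(X_v)|\le\kappa(S-v)\,\delta^{1/4}Y\le\kappa(S-v)(1+\delta Y^4).
\]
So these times contribute at most $\mathcal R+C\delta$.

(ii) If $T\le\delta$, Lemma \ref{osc} bounds the left side by $C\psi(\sqrt\delta)$, and \eqref{jint} with $w=\delta$ concludes. So let $T>\delta$. Write $\theta=\theta_S$, $\tau=S-\theta$ and $H_v:=V_v\cdot\nabla u_v\preceq1$. For $S\le v\le S+T$, Duhamel's formula reads
\begin{equation}\label{duh}
u_v=Q_Tu_{v+T}+\int_0^TQ_yH_{v+y}\,\d y.
\end{equation}
By Lemma \ref{schauder}, the increment of $\nabla u_v$ over a distance $r$ is, up to polynomial weights, at most
\[
\min(1,r/\sqrt T)+\int_0^T\min(y^{-1/2},r/y)\,\d y\le C(r/\sqrt T)^{3/4}.
\]
Thus these $H_v$ are controlled with constant $\Theta:=\sqrt{S/T}$. The quantity to be estimated equals
\[
\big(\E H_S(X_S)-\E H_S(X_\theta)\big)-\E\big[V_S(X_\theta)\cdot\big(\nabla u_S(X_S)-\nabla u_S(X_\theta)\big)\big].
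\]
By (i), the first difference is at most $C(\Psi T^{-1/2}+\delta/S)+\mathcal R$ in absolute value, which is within the asserted bound.

For the second term, \eqref{duh} and \eqref{QH} give
\[
\nabla^2Q_wu_S\preceq T^{-1/2}+\Theta\int_w^{S/2}O_{\sqrt y}\,\frac{\d y}y,\qquad w\le\delta.
\]
By \eqref{comm} and Lemma \ref{osc}, we may replace $\nabla u_S(X_S)$ by $\nabla Q_\tau u_S(X_\theta)$ at the cost
\[
C\delta T^{-1/2}+C\Theta\int_0^{S/2}(y\wedge\delta)\frac{\psi(\sqrt y)}y\,\d y\le C\Psi T^{-1/2}.
\]
Here we used $\psi(\sqrt y)/y\le k(y)$ and \eqref{kint}. It remains to bound $\E[(V_S\cdot\nabla(Q_\tau u_S-u_S))(X_\theta)]$, where
\[
Q_\tau u_S-u_S=\int_T^{T+\tau}AQ_wu_{S+T}\,\d w+\int_0^T\!\!\int_y^{y+\tau}AQ_wH_{S+y}\,\d w\,\d y.
\]
By Lemma \ref{key} with $v=v'=\theta$ and \eqref{kint}, the double integral contributes at most $C\Psi T^{-1/2}$. The single integral is a function $G$ with $|G|+r|\nabla G|\preceq\delta/r$, where $r=\sqrt T$. With $V=V_S$, write
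\[
V\cdot\nabla G=(V-V^r)\cdot\nabla G-G\dv V^r+\dv(GV^r).
\]
We apply Lemma \ref{osc} to the first two terms, and \eqref{dens} with $h^2=S/8$ to the third. This gives the bound
\[
C\frac\delta r\Big(\frac{\psi(r)}r+S^{-1/2}+\log\frac{\e S}T\Big)\le C\delta\,\frac{\psi(\sqrt T)}T,
\]
and \eqref{jint} concludes.
\end{proof}

\subsection{The particle system}
Let $V_s$ be the convolution of $b(\cdot,\mu_s)$ with a smooth probability density supported in $\B(0,\varepsilon)$, $\varepsilon\le1$. These fields satisfy the assumptions of Lemma \ref{lag} uniformly in $\varepsilon$, and they are $\frac12$-H\"older in $s$. Let $P_{s,t}$ be the transition operator of $A+V_s\cdot\nabla$. For Lipschitz $f$, the function $u_s=P_{s,t}f$ is a classical solution of the backward equation on $[0,t)$.

For $\rho\in(0,1)$ let $\mathcal L_\rho$ be the set of $1$-Lipschitz functions bounded by $\rho$. Let $\mathcal L_1$ be the set of all $1$-Lipschitz functions. The next lemma is a standard use of reflection coupling \cite{Eberle,PW,BH}.

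\begin{lemma}\label{grad}
There are $C_0\ge1$ and $\lambda_0\in(0,1]$, depending only on $\lambda,L,\ell_0,\phi(\ell_0)$ and $\sigma$, such that for $f\in\mathcal L_\rho$,
\[
\|\nabla P_{s,t}f\|_\infty\le\Lambda_\rho(t-s),\qquad\Lambda_\rho(w):=C_0\e^{-\lambda_0w}\min\big(1,\rho(1\wedge w)^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Couple two solutions by reflection in $W$ and synchronously in $B$, and let them coincide after their meeting time $\tau$. Count time from $s$, and put $c_0:=\phi(\ell_0)+\lambda\ell_0$. Before $\tau$, their distance $r_w$ has drift at most $c_0\1_{\{r_w\le\ell_0\}}-\lambda'r_w$, and quadratic variation at rate at least $4\sigma^2$.

Let $c:=1+c_0/\sigma^2$ and $g(r):=1-\e^{-cr}+c\e^{-c\ell_0}r$. Then $2\sigma^2g''+c_0g'\1_{[0,\ell_0]}\le0$, $g'\ge c\e^{-c\ell_0}$ and $g(r)\le2cr$. It\^o's formula gives $\E r_w\le2\e^{c\ell_0}\e^{-\lambda_0w}r_0$, with $\lambda_0:=1\wedge(\lambda'\e^{-c\ell_0}/2)$.

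Next let $w\le1$ and $c':=c/\sqrt w$. Before $\tau$, the process $1-\e^{-c'r_v}$ has drift at most $-\sigma^2c'^2\e^{-c'r_v}$. Therefore
\[
w\,\P(\tau>w)\le\int_0^w\Big(\E\big[\e^{-c'r_v}\1_{\{\tau>v\}}\big]+\E\big[1-\e^{-c'r_v}\big]\Big)\,\d v\le\frac{r_0}{\sigma^2c'}+wc'r_0.
\]
So $\P(\tau>w)\le(c+\sigma^{-2})r_0/\sqrt w$. The lemma follows from these two bounds and the semigroup property.
\end{proof}

For $\delta\le\rho\le1$ we have
\begin{equation}\label{Lbar}
\Lambda_\rho\le C_0\rho^{1/8}\bar\Lambda,\qquad\bar\Lambda(w):=\e^{-\lambda_0w}\big(\delta\vee(1\wedge w)\big)^{-1/8}.
\end{equation}
Let $*$ denote convolution in time on $[0,\infty)$. Put $\mathsf j(s):=\1_{\{s\le1\}}\delta/(s+\delta)$ and
\[
e_s:=\frac1N\sum_{i=1}^N\E\big|\beta^i_s-b(X^{i,N}_{\theta_s},\mu_s)\big|,\qquad
\mathcal D(s,t):=\Psi\Big(\frac1{(1\wedge s)^{3/4}}+\frac1{(1\wedge s)^{1/4}(1\wedge(t-s))^{3/4}}\Big).
\]
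By \eqref{mom}, $e_s$ is bounded. To deal with the interaction we need test functions which depend on the outcome of the system.

\begin{lemma}\label{random}
Let $Z$ be any countably valued random variable with finite Shannon entropy $\Ent(Z)$, and put $\varsigma:=\sqrt{\Ent(Z)/N}$. Let $\delta\le\rho\le1$, and let $f^z\in\mathcal L_\rho$ for each value $z$ of $Z$. Then, for $t>0$,
\begin{align*}
\E\big[(\tilde\mu^N_t-\mu_t)(f^Z)\big]\le{}&\Lambda_\rho(t)\W_1(\mu_0,\nu_0)+C\big(\Lambda_\rho(t)+\rho^{1/8}\big)\varsigma\\
&+\int_0^t\Lambda_\rho(t-s)\big(e_s+3(\kappa*e)(s)+C\mathsf j(s)+C\mathcal D(s,t)\big)\,\d s.
\end{align*}
\end{lemma}

\begin{proof}
Since $b_1$ is continuous, replacing $b(\cdot,\mu_s)$ by $V_s$ changes the expectations below by amounts which tend to $0$ with $\varepsilon$, by dominated convergence. All constants are independent of $\varepsilon$, so we omit these errors.

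\emph{Step 1: enlarging the filtration.} We use Girsanov's theorem under finite entropy \cite{Leonard}. It states that if $\P'$ has finite relative entropy $\mathsf H$ with respect to $\P$, then a $\P$-Brownian motion is the sum of a $\P'$-Brownian motion and $\int_0^\cdot\zeta_s\,\d s$, for a progressive $\zeta$ with $\E'\int_0^\infty|\zeta_s|^2\d s\le2\mathsf H$.

Apply this to $(\bW^1,\dots,\bW^N)$ and each $\P'=\P(\cdot\,|\,Z=z)$, for which $\mathsf H=-\log\P(Z=z)$. Let $I$ be uniform on $\{1,\dots,N\}$ and independent of everything else. In the filtration enlarged at time $0$ by $Z$ and $I$, the process $\hat X:=X^{I,N}$ then satisfies
\[
\d\hat X_s=\beta^I_s\,\d s+\Sigma(\hat X_s)\big(\d\tilde\bW_s+\zeta_s\,\d s\big),\qquad\E\int_0^\infty|\zeta_s|^2\,\d s\le2\varsigma^2,
\]
for a Brownian motion $\tilde\bW$. Let $u_s:=P_{s,t}f^Z$. It\^o's formula along \eqref{MV}, for each fixed $z$, gives $\mu_t(f^Z)=\mu_0(u_0)$. It\^o's formula along $\hat X$ gives
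\begin{align*}
\E\big[(\tilde\mu^N_t-\mu_t)(f^Z)\big]={}&\E\big[(\tilde\mu^N_0-\mu_0)(u_0)\big]-\int_0^tD_s\,\d s\\
&+\int_0^t\E\big[\nabla u_s(\hat X_s)\cdot\big(\beta^I_s-V_s(\hat X_{\theta_s})+\Sigma(\hat X_s)\zeta_s\big)\big]\,\d s,
\end{align*}
where $D_s:=\E[\nabla u_s(\hat X_s)\cdot(V_s(\hat X_s)-V_s(\hat X_{\theta_s}))]$. By Lemma \ref{grad}, \eqref{Lbar} and the Cauchy-Schwarz inequality, the last integral is at most $(\Lambda_\rho*e)(t)+C\rho^{1/8}\varsigma$.

\emph{Step 2: the initial term.} We have $(\nu_0-\mu_0)(u_0)\le\Lambda_\rho(t)\W_1(\mu_0,\nu_0)$. Let $\xi^z_i:=P_{0,t}f^z(X^{i,N}_0)-\nu_0(P_{0,t}f^z)$, so that $|\xi^z_i|\le C\Lambda_\rho(t)\jb{X^{i,N}_0}$ for all $z$. For $\vartheta>0$ put
\[
\Xi_z:=\sum_{i=1}^N\Big(\vartheta\xi^z_i-\frac{\vartheta^2}2\big((\xi^z_i)^2+\E(\xi^z_i)^2\big)\Big).
\]
As in \cite{BT}, independence and the inequality $\e^{x-x^2/2}\le1+x+x^2/2$ give $\E\e^{\Xi_z}\le1$. With $p_z:=\P(Z=z)$, it follows that $\E[p_Z\e^{\Xi_Z}]\le1$. By Jensen's inequality, $\E\Xi_Z\le\Ent(Z)$. Optimising in $\vartheta$, we obtain $\E[(\tilde\mu^N_0-\nu_0)(u_0)]\le C\Lambda_\rho(t)\varsigma$.

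\emph{Step 3: the lag.} For $s<4\delta$ we use $|D_s|\le C\Lambda_\rho(t-s)\mathsf j(s)$. Let $s\ge4\delta$ and $S:=1\wedge s$. We remove $\zeta$ on $[s-S,s]$ by a change of measure. Let $\tau$ be the first time at which $\int_{s-S}^\tau|\zeta_v|^2\d v=1$, or $\tau=s$ if this does not happen before $s$. Put
\[
\mathsf R:=\exp\Big(-\int_{s-S}^\tau\zeta_v\cdot\d\tilde\bW_v-\frac12\int_{s-S}^\tau|\zeta_v|^2\d v\Big),\qquad\P':=\mathsf R\,\P.
\]
All moments of $\mathsf R$ are bounded. Moreover $\P(\tau<s)\le2\varsigma^2$, and $\|\mathsf R-1\|_{L^{4/3}}\le C\varsigma$ by the Burkholder-Davis-Gundy and H\"older inequalities.

Under $\P'$, the process $\bW':=\tilde\bW+\int_{s-S}^{\cdot\wedge\tau}\zeta_v\,\d v$ is a Brownian motion. Let $X'$ solve
\[
\d X'_v=\1_{\{v\le\tau\}}\beta^I_v\,\d v+\Sigma(X'_v)\,\d\bW'_v,\qquad X'_{s-S}=\hat X_{s-S}.
\]
By \eqref{mom}, $X'$ is admissible under $\P'$, with time counted from $s-S$. It equals $\hat X$ up to time $\tau$. Suppose that $\Xi=\Xi'$ on $\{\tau=s\}$, and that $\Xi$ and $\Xi'$ are bounded in $L^8(\P)$ and $L^8(\P')$ respectively. Then
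\[
|\E\Xi-\E'\Xi'|\le\|\mathsf R-1\|_{L^{4/3}}\|\Xi\|_{L^4}+\|\Xi-\Xi'\|_{L^4(\P')}\,\P'(\tau<s)^{3/4}\le C\varsigma.
\]
So passing from $(\hat X,\P)$ to $(X',\P')$ changes $D_s/\Lambda_\rho(t-s)$ and each $\E|\epsilon_v|$ by at most $C\varsigma$.

Let $T:=\min(S,t-s)/4$. On $[s,s+2T]$ we have $|\nabla u|\le3\Lambda_\rho(t-s)$. Lemma \ref{lag}(ii) therefore gives
\[
|D_s|\le\Lambda_\rho(t-s)\big(3(\kappa*e)(s)+C\mathsf j(s)+C\mathcal D(s,t)+C\varsigma\big).
\]
Since $\int_0^\infty\Lambda_\rho\le C\rho^{1/8}$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first estimate $e_s$. Let $s\ge4\delta$, $\bar s:=\bar\theta_s$ and $\xi:=b_0*(\tilde\mu^N_{\bar s}-\mu_{\bar s})$. Then
\[
e_s\le\mathcal E_s+K\W_1(\mu_s,\mu_{\bar s})+\max_i\E\big|\xi(X^{i,N}_{\theta_s})\big|.
\]
Apply Lemma \ref{lag}(i) to the solution of \eqref{MV}, with $V_v=b(\cdot,\mu_v)$ and $\theta_v=v$, so that $\mathcal R=0$. Take $g=0$ and for $g_0$ any $1$-Lipschitz function vanishing at $0$. This gives
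\[
\W_1(\mu_s,\mu_{\bar s})\le C\big(\Psi(1\wedge s)^{-1/2}+\mathsf j(s)\big).
\]

The field $\xi$ vanishes if $K=0$, so let $K>0$. Fix $i$ and put $\mathsf x:=X^{i,N}_{\theta_s}$. Let $\mathsf x_k$ be a nearest point to $\mathsf x$ in $2^{-k}d^{-1/2}\mathbb Z^d$, and let $k_0$ be the largest integer with $2^{-k_0}\ge\delta$. Choose $\mathsf e$ in a fixed finite subset of the unit sphere so that $|\xi(\mathsf x)|\le2\,\mathsf e\cdot\xi(\mathsf x)$. Define
\[
f_0(y):=\frac{\mathsf e\cdot b_0(\mathsf x_0-y)}{2K},\qquad f_k(y):=\frac{\mathsf e\cdot\big(b_0(\mathsf x_k-y)-b_0(\mathsf x_{k-1}-y)\big)}{2K}\quad(k\ge1).
\]
Then $f_k\in\mathcal L_{2^{-k}}$. It is determined by $(\mathsf e,\mathsf x_k,\mathsf x_{(k-1)^+})$, whose entropy is at most $C(1+k)$ because $\E|\mathsf x|\le C$. As $\xi$ is $2K$-Lipschitz,
\[
\E|\xi(\mathsf x)|\le C\delta+4K\sum_{k=0}^{k_0}\E\big[(\tilde\mu^N_{\bar s}-\mu_{\bar s})(f_k)\big].
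\]
We apply Lemma \ref{random} to each summand and use \eqref{Lbar}. Note that $\sum_k2^{-k/8}\le13$ and $\sum_k2^{-k/8}\sqrt{1+k}<\infty$. Note also that $\bar\Lambda(\bar s-v)\le2\bar\Lambda(s-v)$ for $v\le\bar s$, and that $\int_0^{\bar s}\bar\Lambda(\bar s-v)\mathcal D(v,\bar s)\,\d v\le C\Psi(1\wedge s)^{-1/8}$. We arrive at
\begin{equation}\label{volterra}
\begin{split}
e_s\le{}&\mathcal E_s+C(1\wedge s)^{-1/2}\big(\e^{-\lambda_0s}\W_1(\mu_0,\nu_0)+KN^{-1/2}+\Psi\big)+C\mathsf j(s)\\
&+104\,C_0K\,\big(\bar\Lambda*(e+3\kappa*e+C\mathsf j)\big)(s).
\end{split}
\end{equation}
This also holds for $s<4\delta$, since then $e_s\le C\mathsf j(s)$.

Put $\lambda^*:=\lambda_0/2$ and $\|\varphi\|_t:=\int_0^t\e^{-\lambda^*(t-s)}|\varphi_s|\,\d s$. Then
\[
\|\kappa*\varphi\|_t\le4\|\varphi\|_t,\qquad\|\bar\Lambda*\varphi\|_t\le C_2\|\varphi\|_t,\qquad\|\mathsf j\|_t\le C\e^{-\lambda^*t}\delta\log\frac1\delta,
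\]
where $C_2:=\int_0^\infty\e^{-\lambda^*w}(1\wedge w)^{-1/8}\d w$. Let $K^*:=\lambda'\wedge(2704\,C_0C_2)^{-1}$. For $K\le K^*$, the terms of \eqref{volterra} which contain $e$ on the right have norm at most $\|e\|_t/2$. Hence $\|e\|_t$ is bounded by the right side of \eqref{new}.

Finally, apply Lemma \ref{random} with $\rho=1$. Since $\Lambda_1(w)=C_0\e^{-\lambda_0w}$ and $\int_0^t\Lambda_1(t-s)\mathcal D(s,t)\,\d s\le C\Psi$, we obtain
\[
\E\big[(\tilde\mu^N_t-\mu_t)(f^Z)\big]\le C\big(\e^{-\lambda^*t}\W_1(\mu_0,\nu_0)+\varsigma+\|e\|_t+\|\mathsf j\|_t+\Psi\big).
\]
For constant $Z$ we have $\varsigma=0$, and Kantorovich duality gives \eqref{new}. For the second assertion, let $Z\in\{-1,1\}$ be the sign of $\tilde\mu^N_t(f)-\mu_t(f)$ and let $f^Z=Zf$. Then $\varsigma\le N^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{lower}}\label{sec3}
In this section constants depend only on $\phi(1)$ and on the cutoff functions used. Let $n:=\lfloor\log_2\delta^{-1/2}\rfloor\ge1$. We first select the frequencies of the drift.

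\begin{lemma}\label{scales}
There are $c'_1,\dots,c'_n\ge0$ such that
\[
\sum_kc'_k\min(1,2^kr)\le C\phi(r\wedge1)\quad(r>0),\qquad\int_{\sqrt\delta}^1\frac{\phi(r)^2}{r^2}\,\d r\le\phi(1)^2+6\sum_k2^k(c'_k)^2.
\]
\end{lemma}

\begin{proof}
Put $a_k:=2^{k/2}\phi(2^{-k})$ for $1\le k\le n$. Call $k$ good if $a_j\le2^{|j-k|/4}a_k$ for all $j$. Let $c'_k:=\phi(2^{-k})$ for good $k$, and $c'_k:=0$ otherwise. For each $j$, a maximiser $k$ of $a_k2^{-|j-k|/4}$ is good and satisfies $a_j\le a_k2^{-|j-k|/4}$. Hence $\sum_ja_j^2\le6\sum_{k\text{ good}}a_k^2$, and the second inequality follows by a dyadic decomposition.

For the first inequality we may assume $r\le1$. For good $j<k$ we have $c'_k\le2^{-(k-j)/4}c'_j$ and $2^jc'_j\le2^{-(k-j)/4}2^kc'_k$. So the sum over $2^{-k}\le r$ is at most a constant times its first nonzero term, and that term is at most $\phi(r)$. The sum over $2^{-k}>r$ is at most a constant times its last nonzero term, which is at most $\phi(r)$ by concavity.
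\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $b_1(x)=-x$, the limiting laws are centred Gaussian with variances $1/2$ and $1/(2-\delta)$ in each coordinate. Their distance is at least $c\delta$. It therefore suffices to find a second drift for which the limit inferior is at least $c\Psi_\phi(\delta)-C\delta$; the better of the two drifts then works.

Let $c_k:=c_*c'_k$ with $c_*>0$ small, and let $\chi\in C_c^\infty(\R)$ be nonnegative. On $\R$, define
\[
h(x):=\sum_kc_k\cos(2^kx),\qquad\mathsf b(x):=h(x)-x,\qquad\mathcal A:=\tfrac12\partial^2+\mathsf b\,\partial,
\]
\[
U(x):=\chi(x)\sum_kc_k4^{-k}\sin(2^kx),\qquad g:=\mathcal AU.
\]
Take $b_1(x):=-x+(h(x_1),g(x_1),0,\dots,0)$. The first coordinate of the Euler scheme is the Markov chain $x\mapsto x+\delta\mathsf b(x)+\sqrt\delta\mathcal N$. If $|h|\le\phi(1)$, this chain is ergodic, and its invariant law $\pi$ has a second moment bounded independently of $\delta$ and $h$. So we can fix $\chi$ with $\pi(\chi)\ge1/2$. By Lemma \ref{scales}, we can then fix $c_*$ so that the map $(h,g)$ is bounded by $\phi(1)$ and has modulus of continuity $\phi(r\wedge1)$. Thus $b_1$ has the stated properties.

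The first coordinate of the exact solution is an ergodic diffusion with generator $\mathcal A$, and $g=\mathcal AU$ has mean zero under its invariant law. Hence the mean of the second coordinate tends to $0$ for the exact solution, and to $\pi(g)$ for the scheme. It remains to bound $\pi(g)$ from below.

Let $\varphi\in C_c^\infty(\R)$, $1\le|\xi|\le2\delta^{-1/2}$, $e_\xi(x):=\e^{\ii\xi x}$ and $z:=\delta\xi^2/2$. Let $P$ be the transition operator of the chain. Expand $\varphi$ to third order and use
$\E[(\sqrt\delta\mathcal N)^j\e^{\ii\xi\sqrt\delta\mathcal N}]=\e^{-z}\E(\sqrt\delta\mathcal N+\ii\delta\xi)^j$. This gives
\[
P(\varphi e_\xi)=\e^{-z}e_\xi\big(\varphi+\ii\delta\xi(\varphi'+\mathsf b\varphi)+\delta\mathcal A\varphi\big)+O\big(\delta^2\xi^2(1+x^2)\big).
\]
By the invariance of $\pi$,
\begin{equation}\label{inv}
(\e^z-1)\pi(\varphi e_\xi)=\delta\Theta+O(\delta^2\xi^2),\qquad\Theta:=\pi\big([\ii\xi(\varphi'+\mathsf b\varphi)+\mathcal A\varphi]e_\xi\big).
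\end{equation}
Since $\Theta=O(|\xi|)$, we get $\pi(\varphi e_\xi)=O(1/|\xi|)$ for every fixed $\varphi$.

Now take $\varphi=\chi$ and $\xi=2^k$ with $k\le n$. We apply the last bound to $(\chi'-x\chi)e_\xi$, and to $\chi e_{\xi\pm2^j}$ whenever $\xi\pm2^j\ne0$. In the latter case $|\xi\pm2^j|\ge\xi/2$. As $\sum_jc_j\le C$, we obtain
\[
\Theta=\tfrac12\ii\xi c_k\pi(\chi)+O(1).
\]
On the other hand, $\pi(\mathcal A(\chi e_\xi))=\Theta-\frac12\xi^2\pi(\chi e_\xi)$. So \eqref{inv} gives
\[
\pi\big(\mathcal A(\chi e_\xi)\big)=\Big(1-\frac z{\e^z-1}\Big)\Theta+O(\delta\xi^2).
\]
Here $z\le1/2$, so the factor in parentheses lies between $z/3$ and $z/2$. Take imaginary parts, multiply by $c_k4^{-k}$ and sum over $k$. By Lemma \ref{scales},
\[
\pi(g)\ge\frac\delta{24}\sum_k2^kc_k^2-C\delta\ge c\Psi_\phi(\delta)-C\delta.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{appl}}\label{sec4}
From $({\bf A}_1)$, $({\bf A}_3)$ and the definition of $b^\delta_1$, we have
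\begin{equation}\label{trunc}
x\cdot b^\delta_1(x)\le C-\frac\lambda2|x|^2,\quad|b^\delta_1(x)|\le C\min\big(\delta^{-1/4}\jb x,\jb x^l\big),\quad|b^\delta_1(x)-b_1(x)|\le C\delta\jb x^{5l}.
\end{equation}
The system is solved step by step on intervals of length $\delta$.

\begin{lemma}\label{moments}
Let $q\ge2$, and suppose that $2K+(q-1)L\le\lambda/8$ and that $\delta$ is small enough. If $\E|X_0|^q$ and $\E|X^{i,N}_s|^q$, $s\in[-\delta,0]$, are at most $M_0$, then $\E|X_t|^q$ and $\E|X^{i,N}_t|^q$ are bounded uniformly in $t,i,N$ and $\delta$.
\end{lemma}

\begin{proof}
Put $y_i(t):=\E|X^{i,N}_t|^q$ and $\bar y(t):=1+\max_i\sup_{-\delta\le s\le t}y_i(s)$. This is finite because $b^\delta_1$ has linear growth, and $\bar y(\delta)\le C$. Let $t\ge\delta$, and write $x=X^{i,N}_t$ and $x'=X^{i,N}_{\theta_t}$. By \eqref{trunc}, $\|x-x'\|_{L^q}\le C\sqrt\delta\,\bar y(t)^{1/q}$ and
\[
x\cdot b^\delta_1(x')\le C-\frac\lambda2|x|^2+\big(\lambda|x|+C\delta^{-1/4}\jb{x'}\big)|x-x'|.
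\]
It\^o's formula and H\"older's inequality then give
\[
y_i'\le-\frac{q\lambda}2y_i+q\big(2K+(q-1)L+C\delta^{1/4}\big)\bar y+C\bar y^{1-1/q}.
\]
For small $\delta$ the expression in parentheses is at most $\lambda/4$. Since $\bar y$ is nondecreasing, it follows that $\bar y(t)\le C+\frac12\bar y(t)+C\bar y(t)^{1-1/q}$. Hence $\bar y$ is bounded. The bound for $X_t$ follows from the same computation without lag; see also \cite[Lemma 2.2]{BH}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{appl}]
Let $p':=(p\vee5)l$. Choose $L^*,K^*$ and $\delta^*$ so small that Lemma \ref{moments} applies with $q=p'$, and that Theorem \ref{main} applies with $L=L^*$. Then \eqref{trunc} gives \eqref{mom}, and it also gives $\mathcal E_s\le C\delta$. Since $\delta\le\Psi_\phi(\delta)$, the assertion follows from \eqref{new}.
\end{proof}

\end{document}
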